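\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\imc}{\overline{\mathcal Z}}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\g}{\mathfrak g}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\e}{\epsilon}

\title[Rigidity of limit roots]{Rigidity of limit roots of\\ infinite Coxeter groups}
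\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The directions of the roots of an infinite Coxeter group $W$ accumulate on a compact
$W$-space $E$, the set of limit roots. Dyer, Hohlweg and Ripoll asked how much of the root
system can be recovered from $E$. We show that the answer depends on the presence of a
\emph{flat}, that is, of two orthogonal infinite parabolic subsystems with distinct limit
roots. Without flats, $E$ is a Bowditch boundary of $W$ and depends only on combinatorial
data. With a flat, and unless $E$ is a Cantor set, the topological dynamics of $W$ on $E$
determines the root system up to isometry. This follows from a rigidity theorem for Zariski
dense subgroups of simple Lie groups, which also applies to boundaries of divisible convex
sets. We deduce that one Coxeter graph, with fixed affine edges, can carry continuum many
non-homeomorphic sets of limit roots. We also prove that $W$ has finite index in the
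projective symmetry group of $E$ unless $E$ is the whole isotropic quadric.
\end{abstract}

\maketitle

\section{Introduction}

A Coxeter group $W$ whose graph has an edge labelled $\infty$ has a continuous family of root
systems, since the inner product of the two simple roots on that edge can be any number
$\leq -1$. The edge is called \emph{affine} when this number is $-1$. For each of these root
systems $\Phi$, the directions of the roots accumulate on a compact subset $E(\Phi)$ of the
isotropic quadric, the set of \emph{limit roots} of Hohlweg, Labb\'e and Ripoll~\cite{HLR}.
Dyer proved that it generates the closed imaginary cone~\cite{Dy}, and Dyer, Hohlweg and
Ripoll proved that, for irreducible $\Phi$, the action of $W$ on it is minimal~\cite{DHR}.

When the bilinear form is Lorentzian, $E(\Phi)$ is the limit set of a geometrically finite
Kleinian group~\cite{HPR}. By a theorem of Tukia~\cite{Tuk}, a deformation that neither
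creates nor destroys cusps then leaves $E(\Phi)$ unchanged as a topological $W$-space. Three
of the questions at the end of~\cite{DHR} concern what happens in other signatures. Which
root systems have homeomorphic sets of limit roots, and how far does $E(\Phi)$ determine
$\Phi$ \cite[\S7.1]{DHR}? How much of the Kleinian theory remains valid \cite[\S7.4]{DHR}?
Could $E(\Phi)$ be determined up to homeomorphism by the Coxeter graph, the facial subsets
and the affine edges \cite[\S7.7]{DHR}?

\smallskip

The main result of this article is a dichotomy. Let $\Phi$ be irreducible, indefinite and
non-degenerate, of rank at least three. A \emph{flat} of $\Phi$ is a pair of orthogonal
infinite irreducible standard parabolic subsystems which are not two affine subsystems with
the same limit root.
\begin{itemize}
\item If $\Phi$ has no flat, then $E(\Phi)$ is a Bowditch boundary of $W$. As a $W$-space it
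depends only on the Coxeter graph and the affine edges (Theorem~\ref{thm:flex}).
\item If $\Phi$ has a flat and $E(\Phi)$ is not a Cantor set, then every homeomorphism
$E(\Phi)\to E(\Phi')$ that conjugates the two Coxeter groups is induced by a linear isometry
carrying $\Phi$ onto $\Phi'$ (Theorem~\ref{thm:rigid}).
\end{itemize}
So one flat is enough for the $W$-space $E(\Phi)$ to determine every entry of the Gram matrix,
including those far from the flat. This is a rigidity of Mostow type for groups that
typically have infinite covolume and large deformation spaces. The one case left open, that
of a flat together with a Cantor set, requires a rational relation between the parameters of
two non-affine edges labelled $\infty$ (Proposition~\ref{prop:segment}). It does not occur for
the classical Gram matrix, or for a generic one.

\smallskip

After the preliminaries of \S\ref{se:prelim}, we prove in \S\ref{se:general} a theorem that
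applies to any group with a simple Zariski closure (Theorem~\ref{thm:general}). Suppose that
some sequence in the group converges projectively to a singular endomorphism of rank at least
two, and that the limit set contains an open piece of the image. Then the action on the limit
set, up to topological conjugacy, determines the embedding of the group in its Zariski
closure. As a first application, an equivariant homeomorphism between the boundaries of two
irreducible divisible convex sets is projective as soon as one of them is neither strictly
convex nor symmetric (Corollary~\ref{cor:div}).

We compare two representations through the Zariski closure of their product, as do Dal'Bo and
Kim~\cite{DK}, Kim and Oh~\cite{KO}, and Canary, Oh and Zimmer~\cite{COZ}. The boundary map is
assumed to preserve circles in~\cite{KO} and to be bi-Lipschitz in~\cite{COZ}; here it is only
a homeomorphism. The extra structure comes from a non-discrete family of local symmetries,
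from which we extract vector fields, in the spirit of Nakai's work on groups of holomorphic
germs~\cite{Nak}. That flats make boundary actions sensitive to geometric data was discovered
by Croke and Kleiner for graph manifolds~\cite{CK}.

In \S\ref{se:rigid} we deduce the rigid half of the dichotomy, and in \S\ref{se:flex} we prove
the flexible half. The latter was known in the Lorentzian case, and for word hyperbolic groups
without affine edges by work of Danciger, Gu\'eritaud, Kassel, Lee and
Marquis~\cite{DGK,DGKLM}. See also~\cite{Mar} for geometric finiteness of a class of
projective reflection groups, and~\cite{Cap} for the relatively hyperbolic structures of
Coxeter groups.

In \S\ref{se:example} we remove the equivariance assumption for a four-parameter family of
root systems of rank six. They share their Coxeter graph, facial subsets and affine edges, and
each is determined by the homeomorphism type of its limit roots (Theorem~\ref{thm:example}).
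The third question above therefore has a negative answer. In \S\ref{se:proj} we show that,
with or without flats, $E(\Phi)$ as a subset of projective space determines $W$ up to
commensurability, unless it is the whole quadric (Theorem~\ref{thm:proj}). Open questions are
collected in \S\ref{se:open}.

\section{Limit roots, the imaginary cone, and flats}\label{se:prelim}

This section fixes the notation, lists the known results that we use, and defines flats.

A based root system $(\Phi,\Delta)$ in a real quadratic space $(V,B)$ is given by a finite,
positively independent set $\Delta$ such that $B(\alpha,\alpha)=1$ and
\[
B(\alpha,\beta)\in\left]-\infty,-1\right]\cup\{-\cos(\pi/k)\mid k\in\Z_{\geq2}\}
\]
for distinct $\alpha,\beta\in\Delta$. The reflections $s_\alpha(v)=v-2B(v,\alpha)\alpha$,
$\alpha\in\Delta$, generate $W$, and $\Phi=W\Delta$. Except for subsystems and in
Remark~\ref{rem:deg}, \emph{all root systems are irreducible, of indefinite type and of rank
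at least three, $\Delta$ spans $V$, and $B$ is non-degenerate.} Then $n=\dim V\geq3$. The last
two conditions do not restrict the Gram matrix, since one may divide by the radical
\cite[\S A.6]{DHR}. We do not assume that $\Delta$ is linearly independent.

\subsection{Limit roots and cones}
Fix a linear form $\varphi$ that is positive on $\Delta$. We regard $E=E(\Phi)$ as a subset of
$\PP V$. Its points are represented by vectors with $\varphi=1$, which gives a meaning to
segments and to signs of inner products. Put
\[
\C=\{v\in V\mid B(v,\alpha)\leq0\ \text{for all }\alpha\in\Delta\},\qquad
\K=\C\cap\cone(\Delta).
\]
The imaginary cone is $\mathcal Z=W\K$. The following facts are taken from \cite{DHR}; the
first relies on \cite{Dy} and the last on \cite{BH}.
\begin{enumerate}[(E1)]
\item $\imc=\cone(E)=\bigcap_{w\in W}w\cone(\Delta)$, and $B\leq0$ on $\imc\times\imc$. There
is a vector $o$ in the interior of $\cone(\Delta)$ with $B(o,\alpha)<0$ for all
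$\alpha\in\Delta$. Such a vector also exists, in the relative interior, for any irreducible
indefinite subsystem \cite[\S2.2]{DHR}.
\item $W$ acts minimally and faithfully on $E$. No non-empty open subset of $E$ lies in a
countable union of proper subspaces; in particular $E$ is perfect
\cite[Theorems 3.1 and 6.12]{DHR}.
\item The span of an irreducible indefinite subsystem is spanned by a set of its positive
roots with pairwise inner products $<-1$ \cite[Proposition 6.4]{DHR}.
\item $W$ is Zariski dense in $O(B)$ \cite[Proposition A.1]{DHR}.
\end{enumerate}

We also need the standard properties of the Tits cone $W\C$, see \cite{Vin}. It is convex and
each of its orbits meets $\C$ once. The stabilizer of $c\in\C$ is generated by the simple
reflections that fix $c$. The interior $\Omega$ of $W\C$ consists of its points with finite
stabilizer. The chambers $w\C$ are locally finite in $\Omega$, so the \emph{folding map},
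which sends a point of $\Omega$ to its representative in $\C$, is continuous. Moreover,
\begin{equation}\label{eq:up}
wc\in c+\cone(\Delta)\qquad(c\in\C,\ w\in W).
\end{equation}
Since $B\leq0$ on $W\C\times\imc$ and $B$ is non-degenerate,
\begin{equation}\label{eq:strict}
B(v,z)<0\qquad(v\in\Omega,\ z\in\imc\setminus\{0\}).
\end{equation}

\begin{lem}\label{lem:linear}
A linear isomorphism $A\colon V\to V'$ that maps $E(\Phi)$ onto $E(\Phi')$ projectively is
proportional to an isometry that maps one closed imaginary cone onto the other.
\end{lem}

\begin{proof}
By (E4), $E$ is Zariski dense in the isotropic quadric, so $A^*B'=cB$ for some $c\neq0$. By
(E2) there are three pairwise non-orthogonal limit roots $x,y,z$. The product
$B(x,y)B(y,z)B(z,x)$ is negative for any choice of representatives, and likewise in $V'$. So
$c>0$, and we may take $c=1$. The points $x\in E$ with $Ax\in\cone(\Delta')$ and those with
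$-Ax\in\cone(\Delta')$ form two complementary open sets, which are orthogonal by (E1). By
(E2), one of them is empty.
\end{proof}

\subsection{Flats}
We apply the words irreducible, finite, affine and indefinite to a subset $I\subseteq\Delta$
according to the type of the subsystem $\Phi_I$, and call $I$ \emph{infinite} if $\Phi_I$ is.
We write $I^\perp$ for the set of simple roots orthogonal to $I$. If $I$ is irreducible and
affine, $\delta_I$ denotes the unique limit root of $\Phi_I$.

\begin{defi}
A \emph{flat} is a pair $(I,J)$ of orthogonal, infinite, irreducible subsets of $\Delta$ such
that $\delta_I\neq\delta_J$ if both are affine. It is \emph{resonant} if $I=\{\alpha,\beta\}$
and $J=\{\alpha',\beta'\}$, where $B(\alpha,\beta)=-\cosh\ell$ and
$B(\alpha',\beta')=-\cosh\ell'$ with $\ell,\ell'>0$ and $\ell/\ell'\in\mathbb Q$.
\end{defi}

Let $\alpha,\beta$ be positive roots with $B(\alpha,\beta)=-\cosh\ell$, $\ell\geq0$, and let
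$a=s_\alpha s_\beta$. Put $r_m=e^{2m\ell}$ if $\ell>0$, and $r_m=2m^2$ if $\ell=0$. Then
\begin{equation}\label{eq:dihedral}
a^m/r_m\longrightarrow-B(\,\cdot\,,a^-)\,a^+\qquad(m\to\infty),
\end{equation}
where $a^\pm\in\cone(\alpha,\beta)$ are positive multiples of limit roots. If $\ell>0$, they
are eigenvectors of $a$ for $e^{\pm2\ell}$, scaled so that $B(a^+,a^-)=-1$. If $\ell=0$, then
$a$ is unipotent and $a^+=a^-=\alpha+\beta$. In both cases $\alpha+\beta\in\imc$.

\section{A rigidity theorem for limit sets of linear groups}\label{se:general}

This section does not involve Coxeter groups. Let $\Gamma$ be any group. A representation
$\rho\colon\Gamma\to\PGL(V)$ is called \emph{admissible} if it is strongly irreducible and
some $\rho(\gamma)$ is proximal, that is, has an attracting fixed point $\gamma^+\in\PP V$.

The following facts are standard, see \cite{Ben97} and \cite[Chapters 4 and 6]{BQ}. The
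closure $\Lambda$ of the set of attracting points, called the \emph{limit set}, is the unique
minimal non-empty closed invariant subset of $\PP V$. It is the same for all subgroups of
finite index. Finitely many translates of any non-empty open subset of $\Lambda$ cover
$\Lambda$, so such a subset spans $V$. The identity component $G$ of the Zariski closure of
$\rho(\Gamma)$, taken in the Zariski topology, is semisimple, and its elements span
$\End(V)$. We write $\g\subseteq\mathfrak{sl}(V)$ for its Lie algebra and $X$ for the Zariski
closure of $\Lambda$.

A \emph{degeneration} of $\rho$ is a non-invertible endomorphism $\pi\neq0$ whose class in
$\PP\End(V)$ is a limit of elements of $\rho(\Gamma)$.

\begin{thm}\label{thm:general}
Let $\rho$ and $\rho'$ be admissible representations of $\Gamma$ in $V$ and $V'$. Assume that
$\g$ is simple, and that $\rho$ has a degeneration $\pi$ of rank at least two such that
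$\Lambda$ contains a non-empty open subset of $X\cap\PP(\im\pi)$. If there is an equivariant
homeomorphism $f\colon\Lambda\to\Lambda'$, then there is a surjective homomorphism of Lie
algebras $\tau\colon\g'\to\g$ such that
\[
\tau\circ\Ad\rho'(\gamma)=\Ad\rho(\gamma)\circ\tau\qquad\text{for all }\gamma\in\Gamma.
\]
\end{thm}

The idea of the proof is that $f$ commutes with the limits of group elements, and so with the
projections along the translates of $\ker\pi$. Projecting one translate of $\im\pi$ onto
another along two nearby kernels gives two nearby maps. Their quotient is a local symmetry of
the graph of $f$ that is close to the identity.

\subsection{Limits of group elements}
Let $f\colon\Lambda\to\Lambda'$ be an equivariant homeomorphism. Suppose that
$\rho(\gamma_k)\to\pi$ and $\rho'(\gamma_k)\to\pi'$ projectively. The set
\[
\Lambda_0=\{x\in\Lambda\mid x\notin\PP\ker\pi,\ f(x)\notin\PP\ker\pi'\}
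\]
is open and dense in $\Lambda$, and by continuity
\begin{equation}\label{eq:commute}
\pi x\in\Lambda\quad\text{and}\quad f(\pi x)=\pi'f(x)\qquad(x\in\Lambda_0).
\end{equation}

\begin{lem}\label{lem:prox}
If $\rho(\gamma)$ is proximal, every projective limit point of $\rho'(\gamma^k)$, as
$k\to+\infty$, has rank one and image $f(\gamma^+)$. In particular, if $\rho'=A\rho A^{-1}$
for a linear isomorphism $A$, then $f$ is the restriction of $A$.
\end{lem}

\begin{proof}
The first claim follows from \eqref{eq:commute}, because $f(\Lambda_0)$ spans $V'$. The second
follows because attracting points are dense in $\Lambda$.
\end{proof}

\begin{lem}\label{lem:cartan}
Let $\pi$ be a projective limit of elements of $G$, with image $U$ and kernel $N$.
\begin{enumerate}[(a)]
\item Every subspace in the closure of the orbit $GN$ is complementary to $gU$ for all $g$ in
a non-empty Zariski open subset of $G$.
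\item If $\pi$ is not invertible, some non-zero element of $\g$ vanishes on $U$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Cartan decomposition, $\pi=g_1dg_2$, where $g_1,g_2\in G$ and
$d=\lim\exp(a_k)/\|\exp(a_k)\|$ for some $a_k$ in the closed positive Weyl chamber. The map
$d$ is scalar on each restricted weight space. If it vanishes on the weight $\chi$, it also
vanishes on the weights below $\chi$. So $\ker d$ is stable under the split torus and the
negative root groups, and its orbit is compact by the Iwasawa decomposition. Since
$V=\ker d\oplus\im d$, this gives (a).

In (b), after extraction, $\alpha(a_k)\to\infty$ for some positive restricted root $\alpha$.
If $\chi$ is a weight of $\im d$, then $\chi+\alpha$ cannot be a weight of $V$. Hence
$\Ad(g_1)\g_\alpha$ vanishes on $U$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}
Let $H$ be the identity component of the Zariski closure of $(\rho,\rho')(\Gamma)$. Its Lie
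algebra $\mathfrak h$ is $\Ad\Gamma$-invariant and projects onto $\g$ and onto $\g'$, so
$\mathfrak h\cap\g$ is an ideal of $\g$. If this ideal is zero, $\mathfrak h$ is the graph of
the required map $\tau$. Otherwise $H=G\times G'$. We assume this and derive a contradiction.

Passing to a subgroup of finite index, we may suppose that $\Gamma$ maps to a Zariski dense
subgroup of the irreducible variety $H$. This replaces $\pi$ by some $\pi\gamma$ and does not
change its image. For $x\in\Lambda$ and a non-empty open set $P\subseteq\Lambda$,
\begin{equation}\label{eq:dense}
\{\gamma\in\Gamma\mid\gamma x\in P\}\ \text{is Zariski dense in }H,
\end{equation}
because finitely many translates of this set cover $\Gamma$.

Extract so that $(\rho,\rho')(\gamma_k)\to(\pi,\pi')$. Let $U,U'$ be the images and $N,N'$ the
kernels of $\pi,\pi'$, and put $R=X\cap\PP U$. For $h=(g,g')\in H$ set
\[
t(h)=\bigl(\pi g|_U,\ \pi'g'|_{U'}\bigr).
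\]
Call $h$ \emph{regular} if both components are invertible, and then regard $t(h)$ as an
element of $\PGL(U)\times\PGL(U')$. By Lemma~\ref{lem:cartan}(a), the regular elements form a
non-empty Zariski open set. Replacing $\gamma_k$ by $\gamma_k\gamma$, we may assume that $1$
is regular. For regular $h$, the first component of $t(h)$ maps $R$ into $R$, since $X$ is
closed and invariant. It maps $R$ onto $R$, because a decreasing chain of Zariski closed sets
is stationary.

\medskip\noindent\emph{Step 1: an invariant graph.}
Let $O$ be the interior in $R$ of $\pi(\Lambda_0)$. It is not empty. Indeed, take $x$ interior
to $\Lambda\cap R$ in $R$, and a regular $\gamma\in\Gamma$ with $\gamma x\in\Lambda_0$. Then
$\pi\gamma$ maps a neighbourhood of $x$ in $R$ onto an open subset of $R$ contained in
$\pi(\Lambda_0)$. By \eqref{eq:commute},
\[
Y=\{(x,f(x))\mid x\in O\}
\]
is a locally closed subset of $\PP U\times\PP U'$, and $t(\gamma)$ restricts to an open
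embedding of $Y$ in $Y$ for every regular $\gamma\in\Gamma$. Let $y\in Y$, and let
$P\subseteq Y$ be open and non-empty. The points of $\Lambda_0$ that $\pi$ maps into the first
projection of $P$ form a non-empty open set, so by \eqref{eq:dense},
\begin{equation}\label{eq:dense2}
\{\gamma\in\Gamma\text{ regular}\mid t(\gamma)y\in P\}\ \text{is Zariski dense in }H.
\end{equation}

We claim that the two projections of $P$ span $U$ and $U'$. Shrink $P$ until the span $U_0$ of
its first projection is the same for all its non-empty open subsets, and take $y\in P$. If
$t(\gamma)y\in P$, then $\pi\gamma U_0\subseteq U_0$. By \eqref{eq:dense2} this inclusion
holds for all elements of $G$, hence for all elements of $\End(V)$. Thus $U_0=U$. The same
argument applies to $U'$. It follows that an endomorphism of $U$ or $U'$ is scalar if every
point of the corresponding projection of $P$ is an eigenline for it.

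\medskip\noindent\emph{Step 2: the holonomy is not constant.}
For $b\in H$ consider the rational map
\[
m_b(h)=t(h)^{-1}t(hb).
\]
Its first component is the restriction of $b$ to $U$, followed by the projection onto $U$
along $h^{-1}N$. The second component is similar. We claim that $m_b$ is non-constant for all
$b$ in a non-empty Zariski open set.

Put $c(g)=(\pi|_U)^{-1}\pi g|_U$. These maps span $\End(U)$, and $\dim U\geq2$, so $c$ is not
projectively trivial near $1$. Suppose that $m_b(h)=m_b(1)$ for all $b$ and $h$ near $1$. Then
$c$ is a local homomorphism from $G$ to $\PGL(U)$. Its differential has a non-zero kernel by
Lemma~\ref{lem:cartan}(b), so it vanishes because $\g$ is simple. This is a contradiction.
Hence $m_b(h)\neq m_b(1)$ for some $h$ and some $b$, and for fixed $h$ this is a Zariski open
condition on $b$.

\medskip\noindent\emph{Step 3: symmetries close to the identity.}
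We find a non-empty open set $P\subseteq Y$ and elements $u_k\neq1$ of
$\PGL(U)\times\PGL(U')$ such that
\begin{equation}\label{eq:small}
u_k\to1\qquad\text{and}\qquad u_k^{\pm1}P\subseteq Y.
\end{equation}

Since Grassmannians are compact and $H$ is irreducible, there is a pair $(N_1,N_1')$ such
that, for each neighbourhood $\mathcal N$ of it, the set
\[
\Gamma_{\mathcal N}=\{\gamma\in\Gamma\mid\gamma^{-1}(N,N')\in\mathcal N\}
\]
is Zariski dense. The set of such pairs is $\Gamma$-invariant. By Lemma~\ref{lem:cartan}(a) we
may thus assume that $V=U\oplus N_1$ and $V'=U'\oplus N_1'$. Let $p,p'$ be the corresponding
projections onto $U,U'$. The map $p$ is a limit of maps $(\pi\gamma|_U)^{-1}\pi\gamma$, so it
sends $X\setminus\PP N_1$ into $R$. Therefore $\{x\in\Lambda\setminus\PP N_1\mid px\in O\}$ is
open in $\Lambda$, and it contains $O$.

Fix $x_0\in O$. By \eqref{eq:dense}, Lemma~\ref{lem:cartan}(a) and Step 2, there is
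$b\in\Gamma$ such that $m=(pb|_U,p'b|_{U'})$ is invertible, $pbx_0\in O$, and $m_b$ is
non-constant. Then $m_b$ is non-constant on each $\Gamma_{\mathcal N}$. Shrinking
$\mathcal N$, we obtain $\sigma_k,\tilde\sigma_k\in\Gamma$ such that $m_b(\sigma_k)$ and
$m_b(\tilde\sigma_k)$ are distinct and both tend to $m$. Put
$u_k=m_b(\tilde\sigma_k)^{-1}m_b(\sigma_k)$.

Let $\gamma_1,\gamma_2\in\Gamma$ be regular and let $y\in Y$. Suppose that the first
coordinate of $t(\gamma_1)^{-1}t(\gamma_2)y$ lies in $O$, and let $z\in Y$ have this first
coordinate. Then $t(\gamma_1)z$ and $t(\gamma_2)y$ are points of the graph $Y$ with the same
first coordinate. So they are equal, and $t(\gamma_1)^{-1}t(\gamma_2)y\in Y$. Now let $P$ be
the part of $Y$ over the interior of a compact neighbourhood $O_1\subseteq O$ of $x_0$ with
$pbO_1\subseteq O$. Applying this observation twice gives \eqref{eq:small} for large $k$.

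\medskip\noindent\emph{Step 4: vector fields.}
For $y\in Y$, let $\mathfrak l_y$ be the set of
$\xi\in\mathfrak{sl}(U)\oplus\mathfrak{sl}(U')$ such that $\exp(s\xi)$ maps some fixed
neighbourhood of $y$ in $Y$ into $Y$ for all small $|s|$.

Let $u_k$ be any sequence satisfying \eqref{eq:small}, and suppose that $j_k\log u_k\to\xi$
with $j_k\to\infty$. We claim that $\xi\in\mathfrak l_y$ for all $y\in P$. Choose a compact
neighbourhood $D$ of $y$ in $\PP U\times\PP U'$ such that $D\cap Y$ is compact and contained
in $P$. Choose a neighbourhood $P_1$ of $y$ in $Y$ and $\e>0$ such that
$\exp(\eta)P_1\subseteq D$ whenever $\|\eta\|<\e$. By induction on $|j|$, we have
$u_k^jP_1\subseteq D\cap Y$ as long as $\|j\log u_k\|<\e$. Taking $j=\lfloor sj_k\rfloor$ and
letting $k\to\infty$ proves the claim.

Applied to $\exp(\xi/k)\exp(\eta/k)$, the claim shows that each $\mathfrak l_y$ is a vector
space. Applied to a subsequence of the sequence of Step 3, it shows that some $\mathfrak l_y$
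is non-zero. Clearly $\mathfrak l_y\subseteq\mathfrak l_z$ for $z$ near $y$. Choose $y$ with
$\dim\mathfrak l_y$ maximal. Then $\mathfrak l_z$ equals a fixed space $\mathfrak l\neq0$ for
all $z$ in a neighbourhood $P$ of $y$. If $t(\gamma)y\in P$, then $\Ad t(\gamma)$ preserves
$\mathfrak l$. By \eqref{eq:dense2}, $\Ad t(h)$ preserves $\mathfrak l$ for every regular
$h\in H$. Since $H=G\times G'$, so does $\Ad(c(g),1)$ whenever $c(g)$ is invertible.

If $(\eta,0)\in\mathfrak l$, its flow preserves $Y$ near $y$ and does not move the second
coordinate. As $f$ is injective, it does not move the first either, so $\eta=0$ by Step 1. In
the same way, $(0,\eta')\in\mathfrak l$ implies $\eta'=0$. Now let $(\xi,\xi')\in\mathfrak l$.
Then $(c(g)\xi c(g)^{-1}-\xi,0)\in\mathfrak l$, so $\xi$ commutes with all the $c(g)$. They
span $\End(U)$, hence $\xi=0$, and then $\xi'=0$. This contradicts $\mathfrak l\neq0$. \qed

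\subsection{Divisible convex sets}
A properly convex open set in $\PP V$ is \emph{divided} by a discrete subgroup of $\PGL(V)$
that preserves it and acts cocompactly. If the set is strictly convex, its boundary is the
Gromov boundary of the group \cite{Ben04}, so the boundary action is the same for all
deformations. For the non-strictly convex examples, such as those of \cite{Ben06}, the
opposite holds.

\begin{cor}\label{cor:div}
Let $M\subseteq\PP V$ and $M'\subseteq\PP V'$ be irreducible properly convex open sets,
divided by $\Gamma$ and $\Gamma'$. Suppose that $M$ is neither strictly convex nor symmetric.
Then every homeomorphism $f\colon\partial M\to\partial M'$ that conjugates $\Gamma$ to
$\Gamma'$ is the restriction of a projective map.
\end{cor}

\begin{proof}
Both representations are admissible \cite{Vey,Ben00}. Since $M$ is not symmetric, $\Gamma$ is
Zariski dense in $\PGL(V)$ \cite{Ben03} and $\Lambda=\partial M$ \cite{Bla}. So $\partial M'$
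is a minimal set, $\Lambda'=\partial M'$, and $\dim V'=\dim V$.

Let $z_1\neq z_2$ lie in an open segment of $\partial M$. There are sequences $p_k^i\to z_i$
in $M$, for $i=1,2$, at bounded Hilbert distance from each other. By cocompactness, after
extraction, there are $\gamma_k\in\Gamma$ with $\gamma_k^{-1}p_k^i\to q_i\in M$ and
$\gamma_k\to\pi$. A non-zero endomorphism that preserves the closed cone over $M$ vanishes at
no interior point. Hence $\pi q_i=z_i$, and $\pi$ has rank at least two. The action on $M$ is
proper, so $\pi(M)\subseteq\partial M$. Thus $\pi$ is a degeneration, and $\pi(M)$ is an open
subset of $\PP(\im\pi)$ contained in $\Lambda$.

Theorem~\ref{thm:general} now gives $\g'=\mathfrak{sl}(V')$, and shows that the representation
in $V'$ is conjugate to the one in $V$ or to its dual. In the first case we conclude by
Lemma~\ref{lem:prox}. In the second case, identify $V'$ with $V^*$. Then $\Lambda'$ lies in
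the closure of the dual convex set, so each $f(x)$ is a hyperplane that misses $M$. For
proximal $\gamma$, the limits of $\gamma^{-k}$ vanish on $\gamma^+$. So $f(\gamma^+)$ contains
$\gamma^+$ by Lemma~\ref{lem:prox}, and $f(x)$ supports $M$ at $x$ for every $x$. A convex
body with a continuous choice of supporting hyperplanes has only one at each boundary point.
Hence $f(z_1)=f(z_2)$, which is absurd.
\end{proof}

\section{Root systems with a flat are rigid}\label{se:rigid}

We return to root systems and prove the first half of the dichotomy.

\begin{thm}\label{thm:rigid}
Suppose that $\Phi$ has a flat and that $E(\Phi)$ is not a Cantor set. Let $\Phi'$ be a root
system in $(V',B')$ with Coxeter group $W'$. Let $f\colon E(\Phi)\to E(\Phi')$ be a
homeomorphism that conjugates a finite index subgroup of $W$ to a finite index subgroup of
$W'$.
\begin{enumerate}[(a)]
\item The map $f$ is induced by a linear isometry $A\colon V\to V'$.
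\item If $f$ conjugates $W$ to $W'$, then $A\Phi=\Phi'$.
\item If $\Phi$ and $\Phi'$ have the same Coxeter system and $f$ is equivariant, then they
have the same Gram matrix.
\end{enumerate}
\end{thm}

The second hypothesis nearly always follows from the first.

\begin{prop}\label{prop:segment}
If $\Phi$ has a non-resonant flat, then $E$ contains a non-trivial segment.
\end{prop}

\subsection{The degenerations attached to a flat}
Let $(I,J)$ be a flat. Choose positive roots $\alpha,\beta\in\Phi_I$ with
$B(\alpha,\beta)=-\cosh\ell$, where $\ell=0$ if $I$ is affine and, using (E3), $\ell>0$
otherwise. Define $a$, $r_m$, $a^\pm$ as in \eqref{eq:dihedral}, and define $\ell'$, $b$,
$r_k'$, $b^\pm$ in the same way for $J$. By orthogonality, $a^mb^k=a^m+b^k-1$. If
$m,k\to\infty$ and $r_k'/r_m\to c>0$, then
\begin{equation}\label{eq:pic}
a^mb^k/r_m\longrightarrow\pi_c=-B(\,\cdot\,,a^-)\,a^+-c\,B(\,\cdot\,,b^-)\,b^+.
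\end{equation}
The possible values of $\log c$ form the whole of $\R$ if $\ell\ell'=0$, and the closure of
$2\ell\Z+2\ell'\Z$ otherwise.

The map $\pi_c$ has rank two. If $I$ and $J$ are both affine, this is the condition
$\delta_I\neq\delta_J$. If, say, $\ell>0$, then $B(a^+,a^-)\neq0$ while $b^\pm$ is orthogonal
to $a^\mp$, so $a^\pm$ and $b^\pm$ are independent.

\begin{proof}[Proof of Proposition~\ref{prop:segment}]
By (E2), some $x\in E$ is orthogonal to neither $a^-$ nor $b^-$. The points $\pi_cx$ lie in
$E$ and on the segment $[a^+,b^+]$, which is parametrized by $\log c$. They are dense in this
segment if $\ell\ell'=0$ or $\ell/\ell'\notin\mathbb Q$. So we may assume that $I$ and $J$ are
indefinite and $|I|\geq3$.

By (E3) we may choose $\alpha,\beta$ together with a third positive root $\gamma\in\Phi_I$ so
that all three inner products are $<-1$. Since $B(\alpha,\alpha)>0$, the coordinates of
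$\alpha$ in the basis $(a^+,a^-)$ have opposite signs. The roots $a^m\alpha$, $m\geq0$, lie in
$\alpha+\cone(\alpha,\beta)$. Hence we can define $\ell_m>0$ by
\[
\cosh\ell_m=-B(a^m\alpha,\gamma)=Ce^{2m\ell}-C'e^{-2m\ell},\qquad\text{where }C,C'>0.
\]
The sequence $\ell_m-2m\ell$ converges to $\log2C$ and never takes this value. So
$\ell,\ell_0,\ell_1,\dots$ generate a dense subgroup of $\R$. For each $\e>0$, one of these
numbers generates with $\ell'$ an $\e$-dense subgroup, since otherwise they would all lie in
$\ell'\Z/N!$ for some $N$.

Using the corresponding pairs of roots in place of $\alpha,\beta$, we get segments $[x_j,b^+]$
with $x_j\in\Span(I)$ in which $E$ is $\e_j$-dense, where $\e_j\to0$. A limit of these
segments lies in $E$. It is non-trivial, because $B(x_j,b^-)=0\neq B(b^+,b^-)$.
\end{proof}

\begin{lem}\label{lem:five}
If $\Phi$ has a flat, then $n\geq5$. If moreover $E$ is not a Cantor set, then $E$ contains an
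open arc of the projective line $\PP(\im\pi_1)$.
\end{lem}

\begin{proof}
The spans of $I$ and $J$ are orthogonal and have dimension at least two. If $n\leq4$, they are
planes, and each is the orthogonal of the other. If one of them is degenerate, they have the
same radical, which gives $\delta_I=\delta_J$. Otherwise $V$ is their direct sum, and $I$ and
$J$ are indefinite of rank two. By irreducibility there is a fifth simple root $\gamma$. Its
component in $\Span(I)$ has non-positive inner products with both roots of $I$, and therefore
has non-positive square. The same holds for $J$, so $B(\gamma,\gamma)\leq0$. Both cases are
impossible, and $n\geq5$.

Since $E$ is compact and perfect, if it is not a Cantor set then some $x\in E$ lies in
arbitrarily small connected subsets with more than one point. The elements $w\in W$ with
$\pi_1wx\neq0$ are Zariski dense in $O(B)$. The intersection of the kernels of the maps
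$\bigwedge^2(\pi_1w)$ over these $w$ is thus a proper $O(B)$-invariant subspace of
$\bigwedge^2V$, hence zero. Finitely many of them, $w_1,\dots,w_r$, suffice. Take a connected
set $C\subseteq E$ that contains $x$ and another point and misses the kernels of all the
$\pi_1w_i$. Some $\pi_1w_i$ is non-constant on $C$, and the image of $C$ is a connected subset
of $E\cap\PP(\im\pi_1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rigid}}
Let $\Gamma\subseteq W$ be the given subgroup, and let $\rho,\rho'$ be its representations in
$V,V'$. They are admissible by (E3) and (E4), and their limit sets are $E(\Phi)$ and
$E(\Phi')$ by minimality. By Lemma~\ref{lem:five}, $\so(B)$ is simple and
Theorem~\ref{thm:general} applies. It gives a surjection $\tau\colon\so(B')\to\so(B)$. Then
$\dim V'\geq5$, so $\so(B')$ is simple, $\tau$ is an isomorphism and $\dim V'=n$.

Through $\tau$, the space $V'$ is an absolutely irreducible $\so(B)$-module of dimension $n$.
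Such a module is isomorphic to $V$, unless $n=8$ and it is a half-spin module. To exclude this
case, take $\gamma=(s_\alpha s_\beta)^k\in\Gamma$ with $B(\alpha,\beta)<-1$ and $k>0$. Then
$\rho(\gamma)=\exp\xi$, where $\xi$ is diagonalizable with eigenvalues
$\lambda,0,\dots,0,-\lambda$ and $\lambda>0$. By Schur's lemma,
$\rho'(\gamma)=\exp(\tau^{-1}\xi)$ in $\PGL(V')$. In a half-spin module, $\xi$ has the
eigenvalues $\pm\lambda/2$, each with multiplicity four. The powers of $\rho'(\gamma)$ would
then converge to a map of rank four, contrary to Lemma~\ref{lem:prox}.

So there is an isomorphism of modules $A\colon V\to V'$, and $\rho'=A\rho A^{-1}$ by Schur's
lemma. Lemmas~\ref{lem:prox} and~\ref{lem:linear} give (a), with $A$ matching the two closed
imaginary cones.

In case (b), each $AwA^{-1}$ acts on $E(\Phi')$ as an element of $W'$ does. By (E2) the two
differ by a scalar. The scalar is $1$, since both are isometries preserving the imaginary
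cone. So $AWA^{-1}=W'$. The linear reflections in $W'$ are the reflections in roots, and hence
$A\Phi=\Phi'$. In case (c), $A$ sends each simple root to the corresponding simple root up to
sign. The off-diagonal entries of both Gram matrices are non-positive, so the matrices are
equal. \qed

\begin{rem}\label{rem:deg}
Part (c) remains true when $B$ and $B'$ are degenerate, with the hypotheses placed on the
quotient of $\Phi$ by the radical. The limit roots of $\Phi$ map onto those of the quotient
\cite[\S A.6]{DHR}, so it suffices to see that $f$ and $f^{-1}$ descend.

Let $\pi=\pi_1$, and let $\pi'$ be a limit in $\PP\End(V')$ of the same sequence of group
elements. Both vanish on the radicals, which $W$ fixes pointwise. Property (E2) holds for
degenerate forms, so \eqref{eq:commute} holds on a dense open set and $\pi'$ has rank at least
two. Let $x,y\in E(\Phi)$. The elements $w$ with $wx,wy\in\Lambda_0$ have Zariski dense image
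in the orthogonal group of each quotient. As in the proof of Lemma~\ref{lem:five}, $x$ and $y$
are proportional modulo the radical if and only if $\pi wx=\pi wy$ projectively for all these
$w$. The same criterion holds for $f(x)$, $f(y)$ and $\pi'$, and the two conditions are
equivalent by \eqref{eq:commute}.
\end{rem}

\section{Root systems without flats are flexible}\label{se:flex}

A \emph{cusp} is a subset $T=I\cup I^\perp$ of $\Delta$, where $I$ is irreducible and affine.
The cusps are determined by the Coxeter graph and the affine edges. The second half of the
dichotomy is the following.

\begin{thm}\label{thm:flex}
Suppose that $\Phi$ has no flat.
\begin{enumerate}[(a)]
\item The group $W$ is hyperbolic relative to the standard parabolic subgroups $W_T$, where
$T$ runs over the cusps, and $E$ is equivariantly homeomorphic to the Bowditch boundary.
\item Let $\Phi'$ have the same Coxeter system as $\Phi$. Then $E(\Phi)$ and $E(\Phi')$ are
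equivariantly homeomorphic if and only if $\Phi'$ has no flat and has the same affine edges as
$\Phi$.
\end{enumerate}
\end{thm}

The main point is that distinct limit roots are never orthogonal. We prove this by rescaling
along a ray, as is done in \cite{DGK} for convex cocompact groups.

\subsection{Orthogonal limit roots}
In view of \S\ref{se:example}, we assume in this subsection only that
\begin{equation}\label{eq:A}
\text{any two orthogonal infinite irreducible subsets of $\Delta$ are both affine.}
\end{equation}
Let $T=I\cup I^\perp$ be a cusp, and let $J\neq I$ be an infinite component of $T$. By
\eqref{eq:A}, $J$ is affine, and so is the component of $J^\perp$ that contains $I$. This
component is therefore $I$, and $T=J\cup J^\perp$. Let $\D_T\subseteq\K$ be the cone generated
by the $\delta_J$, for all the infinite components $J$ of $T$. For non-zero $d\in\D_T$ we get
\begin{equation}\label{eq:cusp}
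B(d,\alpha)=0\quad(\alpha\in T),\qquad B(d,\alpha)<0\quad(\alpha\in\Delta\setminus T).
\end{equation}
In particular, the cones $\D_T$ meet pairwise only in $0$.

\begin{lem}\label{lem:cusps}
Let $v\in\imc\setminus\{0\}$.
\begin{enumerate}[(a)]
\item If $v$ is orthogonal to a non-zero vector of $\D_T$, then $v\in\D_T$.
\item If $v\in\K\setminus\Omega$, then $v\in\D_T$ for some cusp $T$.
\item We have $v\in\Omega$ if and only if $B(v,v)<0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{eq:cusp}, $v\in\cone(T)$. The components of $T$ are finite or affine, and
$B(v,v)\leq0$. So the part of $v$ on each component is isotropic.

(b) The vector $v$ is orthogonal to an infinite irreducible $J\subseteq\Delta$. Suppose that
$J$ is indefinite. By (E1) there is $u\in\cone(J)$ with $B(u,\alpha)<0$ for all
$\alpha\in\Delta\setminus J^\perp$, so $v\in\cone(J^\perp)$. But $J^\perp$ is of finite type
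by \eqref{eq:A}, so $B(v,v)>0$, which is false. Hence $J$ is affine, and (a) applies with
$\delta_J$.

(c) One implication is \eqref{eq:strict}. Suppose that $v\notin\Omega$, and let $v_0$ minimize
$\varphi$ on the closure of $Wv\subseteq\imc$. Then $v_0\in\K\setminus\Omega$, so
$B(v,v)=B(v_0,v_0)=0$ by (b).
\end{proof}

\begin{lem}\label{lem:return}
Let $z\in\imc\setminus\{0\}$ be isotropic, and suppose that $z$ lies in no cone $w\D_T$. There
are $w_k\in W$ and positive numbers $\e_k\to0$ such that the sequence
$w_k(\e_k^{-1}z+\e_ko)$ is bounded.
\end{lem}

\begin{proof}
For $t>0$, the vector $z+to$ lies in $\Omega$ by Lemma~\ref{lem:cusps}(c). Write
$z+to=w(t)q(t)$ with $w(t)\in W$ and $q(t)\in\K$. The path $q$ is continuous, and it is
bounded as $t\to0$ by \eqref{eq:up}. The square of $t^{-1/2}q(t)$ is $2B(z,o)+tB(o,o)$. So if
the direction of $q(t_k)$ converges to a non-isotropic direction for some $t_k\to0$, we may
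take $\e_k=t_k^{1/2}$ and $w_k=w(t_k)^{-1}$.

Otherwise all the limit directions of $q(t)$ are isotropic. They form a connected set, so by
Lemma~\ref{lem:cusps} they lie in a single $\D_T$. Fix a non-zero $d\in\D_T$. By
\eqref{eq:cusp}, the stabilizer of $q(t)$ is contained in $W_T$ for small $t$. So the coset
$w(t)W_T$ is well defined and locally constant, hence equal to a fixed coset $wW_T$. Then
$B(z+to,wd)=B(q(t),d)\to0$, so $B(z,wd)=0$. By Lemma~\ref{lem:cusps}(a), $z\in w\D_T$,
contrary to the hypothesis.
\end{proof}

\begin{prop}\label{prop:trans}
Two linearly independent orthogonal vectors of $\imc$ lie in a common cone $w\D_T$. Every
isotropic direction in $\imc$ is a limit root.
\end{prop}

\begin{proof}
Let $x,y$ be two such vectors. By \eqref{eq:strict} and Lemma~\ref{lem:cusps}(c), they span a
totally isotropic plane. We may assume that they generate the two extreme rays of the
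intersection of this plane with $\imc$. If $z=x+y$ lies in some $w\D_T$, then so do $x$ and
$y$, by Lemma~\ref{lem:cusps}(a).

Suppose that it does not, and apply Lemma~\ref{lem:return}. Since $\imc$ is a pointed cone, we
may extract so that
\[
\e_k^{-1}w_kx\to x',\qquad\e_k^{-1}w_ky\to y',\qquad\e_kw_ko\to o'
\]
in $\imc$. We have $B(x',o')=B(x,o)<0$, so $x'+o'\in\Omega$ by Lemma~\ref{lem:cusps}(c). Hence
$x'-\eta y'+o'\in\Omega$ for some $\eta>0$. The vectors $\e_k^{-1}w_k(x-\eta y+\e_k^2o)$
converge to this point of $\Omega$, so their images $c_k\in\C$ under the folding map are
bounded. By \eqref{eq:up},
\[
w(x-\eta y+\e_k^2o)\in\e_kc_k+\cone(\Delta)\qquad\text{for all }w\in W.
\]
Letting $k\to\infty$ and using (E1), we find $x-\eta y\in\imc$. This contradicts the choice of
$x$, and proves the first claim.

By (E1), an isotropic vector of $\imc$ is a positive combination of pairwise orthogonal limit
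roots. So its direction is a limit root or lies in some $w\D_T$. All directions in $\D_T$ are
limit roots: apply to a general point of $E$ the analogue of \eqref{eq:pic} with one unipotent
factor for each infinite component of $T$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:flex}}
We use the following theorem of Yaman \cite{Yam}. Let a group act as a convergence group on a
perfect compact metrizable space. Suppose that every point is conical or bounded parabolic,
and that the parabolic points form finitely many orbits and have finitely generated
stabilizers. Then the group is hyperbolic relative to these stabilizers, and the space is
equivariantly homeomorphic to the Bowditch boundary. This boundary depends only on the group
and the family of stabilizers \cite{Bow}.

Since $\Phi$ has no flat, \eqref{eq:A} holds and each $\D_T$ is the ray through one limit root
$\delta_T$. By Proposition~\ref{prop:trans}, orthogonal non-zero vectors of $\imc$ are
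proportional.

\smallskip\noindent\emph{The convergence property.}
Let $w_k\in W$ be distinct, and extract so that $w_k/\|w_k\|\to\pi$. As $\|w_k\|\to\infty$,
the image of $\pi$ is totally isotropic. It is spanned by $\pi(\imc)\subseteq\imc$, so it is
the line through a limit root $\xi^+$. The $B$-adjoint of $\pi$ is a projective limit of
$w_k^{-1}$, so its image is the line through a limit root $\xi^-$. Then
$\ker\pi=(\xi^-)^\perp$ meets $E$ only in $\xi^-$. Hence $w_k\to\xi^+$ locally uniformly on
$E\setminus\{\xi^-\}$.

\smallskip\noindent\emph{Conical points.}
Let $z\in E$ lie outside the orbits of the $\delta_T$. With $w_k$ and $\e_k$ as in
Lemma~\ref{lem:return}, extract so that $\e_k^{-1}w_kz\to z'$ and $\e_kw_ko\to o'$. Then
$B(z',o')<0$, and in particular $\|w_k\|\to\infty$. Define $\xi^\pm$ as above. Since
$B(o,\xi^-)\neq0$, the direction of $o'$ is $\xi^+$. So $w_kz$ converges in $E$ to a point
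other than $\xi^+$. Thus $z=\xi^-$, and $z$ is conical.

\smallskip\noindent\emph{Parabolic points.}
By \eqref{eq:cusp}, the stabilizer of $\delta=\delta_T$ is $W_T$. For a sequence in $W_T$,
both $\pi$ and its adjoint vanish on $\delta$, so $\xi^+=\xi^-=\delta$. Hence $W_T$ acts
properly on $E\setminus\{\delta\}$. For $y\in E\setminus\{\delta\}$ we have $\pi y\neq0$, so
$\varphi$ attains a minimum on the set of vectors $W_Ty$. The orbit of $y$ therefore meets the
closed set
\[
F=\{x\in E\mid B(x,\alpha)\leq0\ \text{for all }\alpha\in T\}.
\]
By \eqref{eq:cusp}, the points of $F$ near $\delta$ lie in $\K$, which has only finitely many
isotropic directions. So $F\setminus\{\delta\}$ is compact, and $\delta$ is bounded parabolic.
This proves (a).

\smallskip
The conditions in (b) are sufficient by (a). Conversely, suppose that the two actions are
conjugate. If $\Phi'$ had a flat, the sequence \eqref{eq:pic} would converge on a dense open
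subset of $E(\Phi')$ to a map that is nowhere locally constant. This is impossible for a
convergence action. Finally, by \eqref{eq:dihedral}, an edge $\{\alpha,\beta\}$ labelled
$\infty$ is affine if and only if $s_\alpha s_\beta$ has exactly one fixed point in $E$. \qed

\section{Root systems determined by the topology of their limit roots}\label{se:example}

We now exhibit root systems for which no equivariance is needed. Let
$\Delta=\{\alpha_1,\alpha_2,\beta_1,\beta_2,\gamma_1,\gamma_2\}$ be a basis of $\R^6$. Declare
each $\alpha_i$ orthogonal to each $\beta_j$, and for $\{i,j\}=\{1,2\}$ put
\begin{gather*}
B(\alpha_1,\alpha_2)=B(\beta_1,\beta_2)=B(\gamma_1,\gamma_2)
=B(\gamma_i,\alpha_i)=B(\gamma_i,\beta_i)=-1,\\
B(\gamma_i,\alpha_j)=-\lambda_i,\qquad B(\gamma_i,\beta_j)=-\mu_i.
\end{gather*}
Here the four entries of $t=(\lambda_1,\lambda_2,\mu_1,\mu_2)$ are greater than $1$, and
\[
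(1+\lambda_1)(1+\mu_2)\neq(1+\lambda_2)(1+\mu_1).
\]
This says that the pairing of $(\alpha_1+\alpha_2,\beta_1+\beta_2)$ with
$(\gamma_1,\gamma_2)$ is invertible, and it makes $B$ non-degenerate. We obtain root systems
$\Phi_t$ with the same Coxeter graph, facial subsets and affine edges.

\begin{thm}\label{thm:example}
The spaces $E(\Phi_t)$ are connected, and every homeomorphism $E(\Phi_t)\to E(\Phi_{t'})$ is
induced by an isometry carrying $\Phi_t$ onto $\Phi_{t'}$. Such a homeomorphism exists if and
only if the Gram matrices agree up to one of the four relabellings generated by
$\alpha\leftrightarrow\beta$ and $1\leftrightarrow2$.
\end{thm}

We recognize the mirrors of the reflections conjugate to $s_{\gamma_1}$ or $s_{\gamma_2}$ as
the separating triples of $E$. This forces any homeomorphism to normalize $W$, and
Theorem~\ref{thm:rigid} then applies. For boundaries and Kleinian limit sets with few
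homeomorphisms, compare \cite{KK,LLMM,HL}.

\subsection{A tree of caps}
Put $T=\{\alpha_1,\alpha_2,\beta_1,\beta_2\}$. The pair
$(\{\alpha_1,\alpha_2\},\{\beta_1,\beta_2\})$ is a non-resonant flat, and \eqref{eq:A} holds.
The cusps are $T$, whose cone defines a segment $\sigma\subseteq E$, and the five affine edges
that contain some $\gamma_i$.

The group $W$ is the free product of $W_T$, $\langle s_{\gamma_1}\rangle$ and
$\langle s_{\gamma_2}\rangle$. So $W=W_0\rtimes W_T$, where $W_0$ is the free product of the
groups $\langle s_\psi\rangle$ for $\psi\in\Psi=W_T\{\gamma_1,\gamma_2\}$.

For $u\in W_T$, the vector $u\gamma_i-\gamma_i$ is the sum of a term in
$\cone(\alpha_1,\alpha_2)$ and a term in $\cone(\beta_1,\beta_2)$, one for each factor of $u$.
The inner product of the first term with $\gamma_i$ is $0$ if the factor is $1$, it is $-2$ if
the factor is $s_{\alpha_i}$, and it is $<-2$ otherwise. The second term behaves in the same
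way. Hence distinct elements of $\Psi$ have inner product $\leq-1$, and $\Psi$ is the
canonical simple system of $W_0$ \cite{Dy90}. Equality holds exactly for the $W_T$-translates
of the pairs
\[
\{\gamma_1,\gamma_2\},\qquad\{\gamma_i,s_{\alpha_i}\gamma_i\},\qquad
\{\gamma_i,s_{\beta_i}\gamma_i\}.
\]
The sums of these five pairs span the cones of the five cusps other than $T$.

Let $\G$ be the graph on $\Psi$ whose edges are the pairs with inner product $-1$. It is the
graph of the tiling of the plane by squares and octagons, dual to the Coxeter triangulation of
type $\widetilde C_2$. We use four of its elementary properties.
\begin{itemize}
\item It is trivalent and $3$-connected.
\item A separating set of at most three edges consists of the three edges at a vertex, since
every $3$-cycle of the triangulation bounds a triangle.
\item An automorphism that fixes a vertex and its three edges is trivial.
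\item Its automorphism group is generated by $W_T$ and the four relabellings. This follows
from the previous property, as each vertex lies on exactly one $4$-cycle.
\end{itemize}

To an oriented edge $e=(w,ws_\psi)$ of the Cayley tree of $W_0$, attach the \emph{cap}
\[
E_e=\{x\in E\mid B(x,w\psi)\geq0\}.
\]
The \emph{open cap} $E_e^\circ$ is defined by strict inequality, and the \emph{rim} $F_e$ by
equality. If $\bar e$ is the reverse of $e$, then
$E=E_e^\circ\sqcup F_e\sqcup E_{\bar e}^\circ$. The \emph{children} of $e$ are the edges other
than $\bar e$ that issue from the endpoint of $e$. A \emph{ray} is a sequence
$e_0,e_1,\dots$ in which each edge is a child of the previous one. The edges issuing from a
given vertex of the tree are indexed by the vertices of $\G$.

\begin{lem}\label{lem:caps}
~
\begin{enumerate}[(a)]
\item The caps of the edges issuing from $w\in W_0$ have union $E\setminus w\sigma$. Two of
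them meet only if their indices $\psi,\psi'$ are adjacent in $\G$, and then they meet in the
single \emph{contact point} $w(\psi+\psi')$. The rim of a cap consists of its three distinct
contact points.
\item Both $E_e^\circ$ and the union of the caps of the children of $e$ are dense subsets of
$E_e$.
\item The intersection of the caps along a ray is convex and spans a totally isotropic
subspace.
\item Every cap is connected, and so is $E$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We may take $w=1$. For distinct $\psi,\psi'\in\Psi$ we have $\psi+\psi'\in\imc$, so
$B(x,\psi)+B(x,\psi')\leq0$ for all $x\in E$. By \eqref{eq:strict} and Lemma~\ref{lem:cusps},
equality holds only if $\psi,\psi'$ are adjacent and $x$ is their contact point. This point is
orthogonal to $\psi$ and $\psi'$, and has negative inner product with the rest of $\Psi$. The
points of $\sigma$ have negative inner product with all of $\Psi$.

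It remains to see that a point $x\in E\setminus\sigma$ with $B(x,\psi)\leq0$ for all
$\psi\in\Psi$ is a contact point. By Lemma~\ref{lem:cusps}(a), $x$ has negative inner product
with $\alpha_1+\alpha_2$ and with $\beta_1+\beta_2$. So some $W_T$-translate of $x$ has
non-positive inner products with $T$. This translate lies in $\K$, and hence in the cone of
one of the five cusps other than $T$.

(b) The rim is finite, $E$ is perfect, and the reflection in $w\psi$ fixes the rim and
exchanges the two open caps. This gives the first claim. By (a), the caps of the children
cover $E_e$ except for one segment, and (E2) gives the second claim.

(c) The roots attached to the edges of a ray are distinct, and all but finitely many are
positive. A point of $\Omega$ has non-negative inner product with only finitely many positive
roots. So the convex cone of all $v\in\imc$ that have non-negative inner product with these
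roots misses $\Omega$. By Lemma~\ref{lem:cusps}(c) and Proposition~\ref{prop:trans}, all its
directions are limit roots.

(d) Let $\chi\colon E_e\to\{0,1\}$ be continuous and onto. Since $\G$ minus a vertex is
connected, (a) and (b) show that $\chi$ takes both values on the cap of some child of $e$.
Repeating this produces a ray. By compactness, $\chi$ takes both values on the intersection of
its caps, which contradicts (c). Finally, $E$ is the union of two caps that meet.
\end{proof}

\begin{lem}\label{lem:triples}
The sets of three points that disconnect $E$ are exactly the rims. The components of
$E\setminus F_e$ are $E_e^\circ$ and $E_{\bar e}^\circ$.
\end{lem}

\begin{proof}
Let $F\subseteq E$ have three points, and let $\chi\colon E\setminus F\to\{0,1\}$ be
continuous. Call $e$ \emph{mixed} if $\chi$ is not constant on $E_e\setminus F$.

We first show that no ray $(e_k)$ consists of mixed edges. Let $L_k$ be the union of the caps
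of the children of $e_k$ other than $e_{k+1}$. It is connected, because $\G$ minus two
vertices is connected. A point of $F_{e_{k+1}}$ lies in $L_k$ unless it lies in $F_{e_k}$, and
it lies in $L_{k+1}$ unless it lies in $F_{e_{k+2}}$. Each exception concerns at most one of
the three points, so $L_k$ meets $L_{k+1}$.

Each point of $E$ lies in at most two of the sets $L_k$. Indeed, a point of
$L_k\cap E_{e_{k+1}}$ lies on the rim of $e_{k+1}$, and a point on the rim of an edge lies in
the cap of exactly one child, on its rim. So for some $k_0$, the connected set
$\bigcup_{k\geq k_0}L_k$ misses $F$. Its complement in $E_{e_{k_0}}$ lies in the union of
countably many segments and the intersection of the caps. By (E2) and Lemma~\ref{lem:caps},
this connected set is dense in $E_{e_{k_0}}$, and so $e_{k_0}$ is not mixed.

Consequently every mixed edge has a descendant $e$, possibly itself, that is mixed and has no
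mixed child. For such an $e$, the values of $\chi$ on the children define a non-constant
function on $\G$ minus a vertex. This graph is $2$-connected, so the function changes along at
least two of its edges. Their contact points lie in $F\cap E_e^\circ$. Hence the open cap of
every mixed edge contains two points of $F$, and an edge and its reverse are never both mixed.

So there is a vertex of the tree from which no mixed edge issues: take the endpoint of an edge
$e$ as above, or any vertex if no edge is mixed. If $\chi$ is not constant, its values on the
caps at this vertex define a non-constant function on $\G$. It changes only along edges whose
contact point is in $F$. These must be the three edges at a vertex of $\G$, so $F$ is a rim.
Finally, if $F=F_e$, then neither $e$ nor $\bar e$ is mixed for any $\chi$, so both open caps
are connected.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:example}}
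Let $f\colon E(\Phi_t)\to E(\Phi_{t'})$ be a homeomorphism. By Lemmas~\ref{lem:triples}
and~\ref{lem:caps}(b), it induces a permutation of the oriented edges of the tree that
commutes with reversal. By Lemma~\ref{lem:caps}(a), $E_{e'}\subseteq E_e$ if and only if $e'$
is $e$ or a descendant of $e$. So this permutation comes from an automorphism $\theta$ of the
tree. It respects the copies of $\G$ at the vertices, since they record which caps meet.

After composing $f$ with an element of $W_0$, we may assume that $\theta$ fixes the vertex
$1$. After composing with an element of $W_T$ and relabelling, we may assume that it fixes all
the edges at this vertex. Then $f$ sends each contact point $\psi+\psi'$ to the contact point
with the same name. As $s_\psi(\psi+\psi')=\psi+\psi'$, the automorphism that $\theta$ induces
on the copy of $\G$ at $s_\psi$ fixes a vertex and its three edges, and so is trivial. By
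induction on the distance to $1$, $\theta$ is the identity.

Thus $f$ preserves the names of all the contact points. They form a dense $W$-invariant set,
so $f$ is equivariant. Theorem~\ref{thm:rigid} completes the proof. \qed

\section{The projective symmetries of $E$}\label{se:proj}

Our last result holds whether or not there are flats, and it includes the Cantor sets. In the
Lorentzian case it is a classical property of geometrically finite groups, see \cite{SS}.
Recall that $E$ is the whole isotropic quadric exactly when $\Phi$ is hyperbolic
\cite[Theorem 4.4]{DHR}.

\begin{thm}\label{thm:proj}
Suppose that $E$ is not the whole isotropic quadric. Then $W$ has finite index in the group of
projective transformations that preserve $E$. Consequently, a root system $\Phi'$ in $V$ has
the same limit roots as $\Phi$ if and only if $W\cap W'$ has finite index in both $W$ and
$W'$.
\end{thm}

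It rests on an analogue of the finiteness of the volume of a convex core.

\begin{lem}\label{lem:vol}
The set $\K_1=\{v\in\K\mid B(v,v)\geq-1\}$ has finite Lebesgue measure.
\end{lem}

\begin{proof}
Triangulate the polyhedral cone $\K$. It is then enough to treat the vectors
$\sum t_iv_i\in\K_1$ with $t_1\geq\dots\geq t_n>0$, where $v_1,\dots,v_n\in\K$ is a basis of
$V$.

We claim that for $1\leq k<n$ there are $i\leq k$ and $j\leq n-k$ with $B(v_i,v_j)<0$. We may
assume that $k\leq n-k$. If the claim fails, $\Span(v_1,\dots,v_k)$ is totally isotropic, and
it equals $\Span(v_1,\dots,v_{n-k})^\perp$ by a count of dimensions. Write $v_1$ as a
non-negative combination of $\Delta$, and let $\alpha$ have a positive coefficient. For
$j\leq n-k$, the conditions $B(v_1,v_j)=0$ and $v_j\in\C$ force $B(\alpha,v_j)=0$. So $\alpha$
is isotropic, which is absurd.

All the $B(v_i,v_j)$ are non-positive, so the claim gives a constant $C$ with
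$t_kt_{n-k}\leq C$ for $1\leq k<n$. Hence $t_1\cdots t_{n-1}\leq C^{(n-1)/2}$, and
$t_n\leq t_i\leq C/t_n$ for all $i$. In the variables $\log t_1,\dots,\log t_{n-1},t_n$, the
measure of this set of coordinates is bounded by
\[
C^{(n-1)/2}\int_0^{\sqrt C}\bigl(\log(C/t^2)\bigr)^{n-1}\,dt<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
By Lemma~\ref{lem:linear}, the symmetry group is identified with the closed subgroup
$\mathcal A$ of $O(B)$ that preserves $\imc$ and $E$. By (E4), its Lie algebra is invariant
under $O(B)$, so it is $0$ or $\so(B)$. In the second case $\mathcal A$ would be transitive on
the projective quadric. So $\mathcal A$ is discrete.

It therefore acts properly on the interior of the pointed convex cone $\imc$. This interior
lies in the convex set $\mathcal Z=W\C\cap\imc$. Choose a small ball $D$ in it, on which
$B(v,v)>-1$, whose $\mathcal A$-translates are pairwise disjoint. For each coset $Wa$, the
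sets $waD\cap\K$ with $w\in W$ have total measure at least that of $D$. All these sets are
disjoint subsets of $\K_1$, so there are finitely many cosets by Lemma~\ref{lem:vol}.

If $E(\Phi')=E$, then $W'$ is also a subgroup of finite index in $\mathcal A$. The converse
holds because a subgroup of finite index has the same limit set.
\end{proof}

\section{Open problems}\label{se:open}

\subsection{Resonant Cantor sets}
Theorems~\ref{thm:rigid} and~\ref{thm:flex} classify the $W$-spaces $E(\Phi)$, except when
$\Phi$ has flats, all of them are resonant, and $E(\Phi)$ is a Cantor set. In that case the
graph $Y$ of \S\ref{se:general} is empty and our method gives nothing. Which of these root
systems have conjugate actions on their limit roots?

\subsection{Homeomorphisms without equivariance}
For which root systems does $W$ have finite index in the full homeomorphism group of $E$? If
two root systems have this property, every homeomorphism between their limit roots conjugates
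subgroups of finite index. In the presence of a flat it is then projective by
Theorem~\ref{thm:rigid}, as it is for the family of \S\ref{se:example}.

\end{document}
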